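# A short greedy proof of Rajagopal's theorem on sumset sizes, with a polynomial threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rajagopal determined all possible sizes of the $h$-fold sumset of a set of $k$ integers when $k>k_h$, with $k_h\le 2^{20h^2}$. We give a short, self-contained proof. Its main step is a greedy procedure that imposes additive relations on a set until the sumset has the required size. The proof gives $k_h=O(h^4\log^2h)$.

## 1. Introduction

For a finite subset $A$ of an abelian group, let $hA$ be the set of sums of $h$ not necessarily distinct elements of $A$, with $0A=\{0\}$. Intervals are intervals of integers, and logarithms are natural. Nathanson [7] asked for a description of
$$\mathcal R(h,k)=\{|hA| : A\subset\mathbb Z,\ |A|=k\}.$$
The case $h=1$ is trivial, so **we assume $h\ge2$ throughout**. Put
$$m=hk-h+1,\qquad \Delta_{h,k}=\bigcup_{\ell=0}^{\min(h,k)-3}[\,m+\ell h+1,\ m+\ell h+h-2-\ell\,].$$

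**Theorem.** *If $k\ge3$ and $\sqrt k\ge1000\,h^2\log k$, then*
$$\mathcal R(h,k)=\left[m,\binom{h+k-1}{h}\right]\setminus\Delta_{h,k}.\tag{1}$$
*In particular, (1) holds for all $k\ge(100h)^5$, and for all $k\ge Ch^4\log^2h$, where $C$ is an absolute constant.*

### Previous results

Erdős and Szemerédi [1] observed the case $h=2$. Tang and Xing [11] and Schinina [10] showed that the first intervals of $\Delta_{h,k}$ are missing from $\mathcal R(h,k)$.

The main theorem of Rajagopal [9] is that (1) holds for all $k>k_h$, and he notes that his proof gives $k_h\le2^{20h^2}$. He also proves that $\Delta_{h,k}$ is missing for every $k$ and that one can take $k_3=2$, and he conjectures that (1) holds whenever $k>h$. Gowers and Rajagopal [3] describe a modification of his construction, found by ChatGPT 5.5 Pro, that produces sets of diameter polynomial in $k$. I know of no other proof of (1) for general $h$, and of no better threshold.

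### What is new

The proof in [9] computes generating functions for three families of sets and develops an asymptotic calculus for their products. It then verifies the hypotheses of an intermediate value lemma in $2h-3$ variables and glues the resulting intervals together. It also uses an induction on $h$ for small values, a theorem of Lev [5] for the gaps, and a separate argument for $h=3$.

The proof below needs none of these steps. It treats all $h\ge2$ at once and assumes no outside result. The main idea is that we never need a formula for $|hA|$. It is enough to be able to remove between a third and all of the current excess over the target, and a union bound shows that we can (Lemma 5).

The polynomial threshold is also new. It answers a question in [9, §5.1]; see also [8, Problem 5]. We do not prove the conjecture for all $k>h$, and we do not reprove the supplementary results of [9] for small $k$.

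### Borrowed ideas

Section 2 combines the standard reduction modulo the diameter (as in [5, 6]) with Freiman's $3/2$ argument [2]. The division into small and large values, the shape $\{0\}\cup(a+B)$ in Section 3, and the idea of mixing a progression with a sparse set in a lattice come from [9]. Digit constructions of additive bases are classical, and reflected ones also occur in [4, Appendix C]. Using few points to create quadratically many relations is an idea of [9]. As I recall it, the construction in [3] does this with blocks $\{u_1,\dots,u_t,gu_1,\dots,gu_t\}$, of which the block in Lemma 4 is a variant. The proof of that lemma is the usual sorting argument for $2\times2$ minors.

### A reformulation

Suppose $k\ge h$. Call an integer *admissible* if it lies in one of the intervals
$$I_d=[(h-1)d+k,\ hd+1],\qquad d\ge k-1.$$
We have $I_{k-1}=\{m\}$, and both endpoints of $I_d$ increase with $d$. The integers strictly between $I_{k-1+\ell}$ and $I_{k+\ell}$ form the interval $[m+\ell h+1,\ m+\ell h+h-2-\ell]$, which is empty for $\ell\ge h-2$. So the admissible integers are exactly the integers $n\ge m$ outside $\Delta_{h,k}$. In particular, every $n\ge m+(h-1)^2$ is admissible.

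## 2. Every sumset size is admissible

**Proposition 1.** *If $A\subset\mathbb Z$ and $|A|=k\ge2h$, then $|hA|$ is admissible.*

*Proof.* After an affine change, $\min A=0$, $\gcd A=1$ and $\max A=d\ge k-1$. Let $X$ be the image of $A$ in $G=\mathbb Z/d\mathbb Z$. Then $X$ contains $0$, generates $G$, and has $k-1$ elements.

For $j\ge2$, the set $jA$ contains $2A$, so it meets at least $|2X|$ residue classes modulo $d$. It also contains both $(j-1)A$ and $d+(j-1)A$, so its least element in each class lies outside $d+(j-1)A$. Thus $|jA|\ge|(j-1)A|+|2X|$, and
$$k+(h-1)|2X|\le|hA|\le hd+1.\tag{2}$$

If $|2X|\ge\frac32|X|$, then (2) gives $|hA|\ge m+\frac12(h-1)(k-1)\ge m+(h-1)^2$, and we are done.

Otherwise, for $x,x'\in X$, the subsets $x+X$ and $x'+X$ of $2X$ share more than $|X|/2$ elements. So $z+X$ covers more than half of $X$ for each $z\in X-X$. Any two such translates $z+X$ and $z'+X$ therefore meet, which gives $z-z'\in X-X$. Hence $X-X$ is a subgroup containing $X$, and so equals $G$. Now
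$$|X|^2=\sum_{z\in G}|X\cap(z+X)|>d|X|/2,$$
so $|X|>d/2$. Therefore $X$ meets $z-X$ for every $z\in G$, that is, $2X=G$. Then (2) says that $|hA|\in I_d$. ∎

## 3. Small values

**Lemma 2.** *Let $2\le q\le D<q^h$ be integers. There is a set $B$ with $[0,q-1]\subseteq B\subseteq[0,D]$, $|B|<2hq$ and $hB=[0,hD]$.*

*Proof.* For $0\le i<h$, let $P_i=\{0,q^i,\dots,(q-1)q^i\}\cap[0,D]$. Let $B$ be the union of all the sets $P_i$ and $D-P_i$. Each has at most $q$ elements and $0\in P_0\cap P_1$, so $|B|<2hq$.

If the leading term of $D$ in base $q$ is $cq^r$, then
$$P_0+\dots+P_{h-1}=[0,L],\qquad\text{where } L=(c+1)q^r-1\ge D.$$
Replace the summands $P_i$ by $D-P_i$, one at a time. Since $D-P_i$ is the translate of $P_i$ by $D-\max P_i$, each replacement slides the interval to the right by at most $D\le L$. The interval ends at $[hD-L,hD]$. Its successive positions all lie in $hB$ and cover $[0,hD]$. ∎

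**Proposition 3.** *Let $k\ge2h^2$ and $q=\lfloor k/(2h)\rfloor$. Every admissible $n\le hq^h$ lies in $\mathcal R(h,k)$.*

*Proof.* Take the least $d\ge k-1$ with $n\in I_d$, and write $n=hd+2-a$. Then $a\ge1$, and minimality of $d$ gives $a\le h\le q$. Put $D=d-a$. The inequality $n\ge(h-1)d+k$ says that $D\ge k-2$, so $D\ge q$. Also $hD<n$, so $D<q^h$.

Take $B$ from Lemma 2. Since $|B|\le k-1\le D+1$, we can enlarge $B$ within $[0,D]$ to have exactly $k-1$ elements, and we still have $hB=[0,hD]$.

The set $A=\{0\}\cup(a+B)$ has $k$ elements. Its sumset $hA$ contains $ha+hB=[ha,hd]$. As $A\supseteq\{0\}\cup[a,2a-1]$, it also contains
$$\{0,a,\dots,(h-1)a\}+[a,2a-1]\supseteq[a,ha].$$
Hence $hA=\{0\}\cup[a,hd]$, which has $n$ elements. ∎

## 4. Large values

We work with $k$-element sets $A\subset\mathbb Z_{\ge0}^{k+1}$, and write $e_0,\dots,e_k$ for the standard basis. For any such set, $|hA|\in\mathcal R(h,k)$. Indeed, for a large integer $M$, the linear map to $\mathbb Z$ given by $e_i\mapsto M^i$ is injective on $A$ and on $hA$.

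Call $x\in A$ *free* if $x$ is one of $e_1,\dots,e_k$ and every other element of $A$ has $x$-coordinate zero. If $x$ is free and $u\in hA$, then the $x$-coordinate $u(x)$ is the number of times $x$ occurs in any representation of $u$.

The first lemma says exactly how many sums are lost when we impose the relations $gx_a+y_b=gx_b+y_a$ on free points.

**Lemma 4.** *Let $x_1,\dots,x_t,y_1,\dots,y_t$ be distinct free points of $A$, and let $1\le g\le h-1$. Form $A'$ from $A$ by replacing each $y_a$ with $y_1+gx_a$. Then $|A'|=k$, the other free points remain free, and*
$$|hA|-|hA'|=|S_t|,\qquad\text{where}\quad S_t=\bigcup_{1\le a<b\le t}\big(gx_a+y_b+(h-1-g)A\big).$$

*Proof.* The first two claims are immediate from the coordinates. Let $\pi$ be the linear map that sends each $y_a$ to $y_1+gx_a$ and fixes the other basis vectors. Then $hA'=\pi(hA)$ and
$$\ker\pi=\Big\{\sum_a c_a(y_a-gx_a):\sum_a c_a=0\Big\}.$$
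By freeness, $S_t$ consists of those $u\in hA$ with $u(x_a)\ge g$ and $u(y_b)\ge1$ for some $a<b$. We show that $\pi$ maps $hA\setminus S_t$ bijectively onto $hA'$.

*Surjectivity.* If $u\in S_t$, exchange its summands $gx_a+y_b$ for $gx_b+y_a$. The result lies in $hA$, has the same image under $\pi$, and has a smaller value of $\sum_j j\,u(y_j)$. After finitely many exchanges we leave $S_t$.

*Injectivity.* Suppose that distinct $u,v\in hA$ have the same image, and write $u-v=\sum c_a(y_a-gx_a)$ with $\sum c_a=0$. Two of the coefficients have opposite signs. Swapping $u$ and $v$ if necessary, we have $c_a<0<c_b$ for some $a<b$. Then $u(x_a)\ge g$ and $u(y_b)\ge1$, so $u\in S_t$. ∎

We can choose $g$ and $t$ to match a desired loss to within a factor of $3$. Put $T=\lceil h\sqrt k\,\rceil$.

**Lemma 5.** *Let $x_1,\dots,x_T,y_1,\dots,y_T$ be distinct free points of $A$, and let $1\le R<|(h-1)A|$. Then there are $g\in[1,h-1]$ and $t\in[2,T]$ with $R/3<|S_t|\le R$.*

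*Proof.* Choose $i\in[0,h-2]$ with $|iA|\le R<|(i+1)A|$, and put $g=h-1-i$. Then $S_t$ is a union of $\binom t2$ translates of $iA$. In particular, $|S_2|=|iA|\le R$.

An element of $hA$ involving $\alpha$ of the $x_a$ and $\beta$ of the $y_b$ has $\alpha+\beta\le h$. It therefore lies in at most $\alpha\beta\le h^2/4$ of the translates. Since $\binom T2\ge T^2/4\ge h^2k/4$, we get
$$|S_T|\ge k|iA|\ge|(i+1)A|>R.$$

Finally, $|S_{t+1}|\le3|S_t|$ for $2\le t<T$. Indeed, each pair $a<b$ in $[1,t+1]$ avoids one of the indices $1,2,3$. The translates whose pairs avoid a given index have a union of size $|S_t|$, because permuting the coordinates of free points preserves $A$.

So the largest $t\le T$ with $|S_t|\le R$ satisfies $R<|S_{t+1}|\le3|S_t|$. ∎

**Proposition 6.** *Let $k\ge3$ and $W=55h\sqrt k\log k$. Every integer $n$ with $hkW^{h-1}\le n\le\binom{h+k-1}{h}$ lies in $\mathcal R(h,k)$.*

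*Proof.* Start with $A=\{e_1,\dots,e_k\}$, for which $|hA|=\binom{h+k-1}{h}$, and call all its points *unused*. At every stage the unused points will be free, and
$$A=\{e_0,2e_0,\dots,pe_0\}\cup U,\qquad p+|U|=k,$$
where the points of $U$ have $e_0$-coordinate zero. Initially $p=0$.

Let $R=|hA|-n$ be the current excess. As long as $R>0$ and at least $2T$ points are unused, make one of the following moves.

* **Coarse move, if $R\ge|(h-1)A|$.** Replace an unused point $x$ by $(p+1)e_0$. The new set is a linear image of $A$, so $|hA|$ does not increase. The new set contains $A\setminus\{x\}$, and only $|(h-1)A|$ elements of $hA$ involve $x$. So $|hA|$ drops by at most $R$.

* **Fine move, if $R<|(h-1)A|$.** Apply Lemmas 4 and 5 to $2T$ unused points, and count all of these as used. Then $|hA|$ drops by more than $R/3$ and by at most $R$.

The excess never increases and never becomes negative. Each move uses at least one point, so the process stops. If it stops with $R=0$, we are done.

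Suppose instead that it stops with $R\ge1$, after $N$ fine moves. The initial excess was at most $k^h$, so $(3/2)^N\le k^h$. Thus $N\le\frac52h\log k$ and $N+1\le3h\log k$. Fewer than $2T$ points are unused, and $2T\le3h\sqrt k$, so
$$|U|\le2T(N+1)\le9h^2\sqrt k\log k.$$
All other points of $A$ lie in the progression, and this forces $hA$ to be small. Collecting the terms of a sum that come from the progression, we see that
$$hA\subseteq\big(\{e_0,2e_0,\dots,hp\,e_0\}\cup U\big)+(h-1)\big(U\cup\{0\}\big).$$
The first set on the right has at most $hk$ elements. Using $\binom rs\le(\mathrm er/s)^s$, $h/(h-1)\le2$ and $20\mathrm e<55$, we obtain
$$|hA|\le hk\binom{|U|+h-1}{h-1}\le hk\left(\frac{10\,\mathrm e\,h^2\sqrt k\log k}{h-1}\right)^{h-1}\le hkW^{h-1}\le n.$$
This contradicts $R\ge1$. ∎

## 5. Proof of the theorem

The hypothesis gives $k\ge10^6h^4$, so all three propositions apply. Proposition 1 and the trivial bound $|hA|\le\binom{h+k-1}h$ give the inclusion $\subseteq$ in (1).

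For the reverse inclusion, it suffices that the ranges in Propositions 3 and 6 overlap. By hypothesis,
$$q\ge\frac{k}{3h}\ge\frac{1000}{3}\,h\sqrt k\log k\ge6W.$$
Since $6^{h-1}\ge3h$, it follows that
$$hq^h\ge h\cdot\frac{k}{3h}\cdot(6W)^{h-1}\ge hkW^{h-1}.$$
This proves (1).

If $k\ge(100h)^5$, then $h^2\le10^{-4}k^{2/5}$. Together with $\log k\le10k^{1/10}$, this gives the hypothesis. If $k\ge Ch^4\log^2h$ with $C\ge2$, then monotonicity of $\sqrt x/\log x$ for $x\ge \mathrm e^2$ gives
$$\frac{\sqrt k}{\log k}\ge\frac{\sqrt C\,h^2}{2\log C+6}.$$
This is at least $1000h^2$ for a large absolute constant $C$. ∎

## References

1. P. Erdős and E. Szemerédi, On sums and products of integers, in *Studies in Pure Mathematics*, Birkhäuser, 1983, 213–218.
2. G. A. Freiman, Groups and the inverse problems of additive number theory (Russian), in *Number-Theoretic Studies in the Markov Spectrum and in the Structural Theory of Set Addition*, Kalinin Gos. Univ., 1973, 175–183.
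3. T. Gowers and I. Rajagopal, A recent experience with ChatGPT 5.5 Pro, *Gowers's Weblog*, 8 May 2026.
4. D. Hsu and M. Xu, Attention-based representations for multi-task computation, arXiv:2608.04243.
5. V. F. Lev, Structure theorem for multiple addition and the Frobenius problem, *J. Number Theory* 58 (1996), 79–88.
6. V. F. Lev and P. Y. Smeliansky, On addition of two distinct sets of integers, *Acta Arith.* 70 (1995), 85–91.
7. M. B. Nathanson, Problems in additive number theory, VI: Sizes of sumsets, *Acta Math. Hungar.* 176 (2025), 498–521.
8. M. B. Nathanson, Diversity, equity, and inclusion for problems in additive number theory, arXiv:2603.15556.
9. I. Rajagopal, Possible sizes of sumsets, *Discrete Analysis* 2026:2, doi:10.19086/da.165102; arXiv:2510.23022.
10. V. Schinina, On the sumset of sets of size $k$, *Integers* 26 (2026), A31.
11. M. Tang and Y. Xing, Some inverse results of sumsets, *Bull. Korean Math. Soc.* 58 (2021), 305–313.
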